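# Structurally stable automorphisms of Hilbert space need not be hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robbin proved in 1972 that an invertible matrix is topologically conjugate to all nearby matrices if and only if it is hyperbolic. We show that this fails in Hilbert space, which settles a problem recorded by Bernardes and Messaoudi. We classify the uniformly expansive operators on separable Hilbert space up to topological conjugacy, and we determine which expansive operators are structurally stable. For nonlinear Lipschitz perturbations we prove, in every complex Banach space, that structural stability implies shadowing. The converse holds after taking the product with a fading-memory shift.

## 1. Introduction

All Banach spaces are complex, and $H$ denotes a separable Hilbert space. We write $\mathbb T$ for the unit circle, $\mathbb D$ for the open unit disc, and $f\sim g$ for topological conjugacy. An operator $T\in GL(X)$ is called

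* *hyperbolic* if $\sigma(T)\cap\mathbb T=\emptyset$;
* *expansive* if every nonzero vector has an unbounded two-sided orbit;
* *uniformly expansive* if there is $m\geq1$ with $\max(\|T^mx\|,\|T^{-m}x\|)\ge2\|x\|$ for all $x$;
* *GL-stable* (structurally stable relative to $GL(X)$) if $S\sim T$ for all operators $S$ near $T$;
* *Lipschitz stable* (structurally stable in the sense of Pugh) if there is $\varepsilon>0$ such that $T+\varphi\sim T$ for all $\varepsilon$-small $\varphi$.

Here $\varphi:X\to X$ is *$\varepsilon$-small* if $\|\varphi\|_\infty\le\varepsilon$ and $\operatorname{Lip}\varphi\le\varepsilon$. *Strong* Lipschitz stability also requires the conjugacy to be uniformly close to the identity when $\varepsilon$ is small. The operator $T$ has *shadowing* if for each $\eta>0$ there is $\delta>0$ such that every two-sided sequence with $\|x_{n+1}-Tx_n\|\le\delta$ stays within $\eta$ of an orbit.

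By Hedlund's theorem [10], $T$ is uniformly expansive if and only if $T-\zeta$ is bounded below for every $\zeta\in\mathbb T$. In particular, this is an open condition.

### Previous results

Hyperbolic operators are GL-stable and Lipschitz stable (see [3, 14, 15]). In finite dimensions the three properties coincide [15, Theorem 2.4].

Bernardes and Messaoudi [3] found Lipschitz stable operators that are not hyperbolic, but showed that their examples are not GL-stable. They proved that an expansive GL-stable operator is uniformly expansive. They recorded as open **whether GL-stability is equivalent to hyperbolicity** [3, Introduction of the arXiv version].

For Lipschitz perturbations, Messaoudi, Tofanin Neto, Saavedra and Tsokanos [13] recently proved that *strong* stability implies shadowing, extending Bayart's result for weighted shifts [2]. Their proof uses the closeness of the conjugacy to the identity. They also proved the converse when the eigenspaces $\ker(T-\zeta)$, $\zeta\in\mathbb T$, are complemented. On arbitrary Banach spaces, Dragičević and Pituk [7] showed that shadowing is equivalent to topological stability, which provides semiconjugacies only.

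### New results

Let $\Sigma(y,z)=(y/2,2z)$ be the standard saddle on $\ell^2\oplus\ell^2$.

**Theorem A.** *Let $(Bx)_n=x_{n+1}$ be the shift on the Hilbert space of sequences with $\sum_{n\in\mathbb Z}4^{|n|}|x_n|^2<\infty$, and let*
$$T=B\oplus\tfrac14I_{\ell^2}\oplus4I_{\ell^2}.$$
*Then $\mathbb T\subset\sigma(T)$, and every operator sufficiently close to $T$ is topologically conjugate to $\Sigma$. Thus $T$ is GL-stable and not hyperbolic.*

In particular, hyperbolicity is not a topological invariant of Hilbert space operators.

Theorem A follows from a classification. Put $W^s(T)=\{x:T^nx\to0\}$ and $W^u(T)=W^s(T^{-1})$. Let $s(T),u(T)\in\{0,1,\dots,\infty\}$ be their dimensions.

**Theorem B.** *Two uniformly expansive operators on separable Hilbert spaces are topologically conjugate if and only if they have the same $s$ and the same $u$, and one of the following holds:*

1. *$s=u=\infty$;*
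2. *both are hyperbolic;*
3. *neither is hyperbolic.*

The Weyl spectrum $\sigma_W(T)$ is the set of $\zeta$ for which $T-\zeta$ is not Fredholm of index $0$. For an open set $G\subset\mathbb C$, consider the following condition.

$(*_G)$ *Either $T-\zeta$ is semi-Fredholm of positive index for some $\zeta\in G$, or $G$ contains a nonempty relatively open and closed subset of $\sigma_W(T)$.*

**Theorem C.** *An expansive $T\in GL(H)$ is GL-stable if and only if either it is hyperbolic, or it is uniformly expansive and satisfies $(*_G)$ both for $G=\mathbb D$ and for $G=\mathbb C\setminus\overline{\mathbb D}$.*

Our last result removes the word "strong" from the implication in [13]. It also gives a stabilized converse that needs no complementation hypothesis.

**Theorem D.** *For an invertible operator $T$ on a Banach space $X$, the following are equivalent.*

1. *$T$ has shadowing.*
2. *There are $\varepsilon>0$, a Banach space $P$ and $U\in GL(P)$ such that $(T+\varphi)\times U\sim T\times U$ for all $\varepsilon$-small $\varphi$.*
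3. *There is $\varepsilon>0$ such that $\operatorname{Fix}((T+\varphi)^n)$ is nonempty and connected for all $\varepsilon$-small $\varphi$ and all $n\ge1$.*

*In particular, every Lipschitz stable operator has shadowing.*

Together with [13], this shows that Lipschitz stability, strong Lipschitz stability and shadowing coincide on Hilbert spaces. We do not decide whether the factor $U$ can always be omitted, or whether a non-expansive operator can be GL-stable.

### Method

One of our steps resembles a device from the Bohl–Perron theory of Braverman and Karabash [4, §3.2]. They view an equation with infinite delay as a first-order system on an exponentially weighted space of histories. They then remove the forcing of the contracting memory coordinates by a substitution $y=x+h$, where $h$ is a convolution over the past.

In Lemma 2 we make a similar substitution with a forcing that depends on the state. It splits off the whole hyperbolic part of a uniformly expansive operator. We then show that what remains has a single topological type (§3), which an infinite-dimensional saddle absorbs (§4). In §6, a convolution on a fading-memory space modelled on theirs gives the conjugacy in Theorem D.

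## 2. Splitting off the hyperbolic part

Throughout this section $T\in GL(H)$ is uniformly expansive.

**Lemma 1.** *There are an equivalent Hilbert norm $|\cdot|$ and $\lambda>1$ such that*
$$|Tx|^2+|T^{-1}x|^2\ge(\lambda+\lambda^{-1})|x|^2.\tag{1}$$
*Consequently,*
$$|Tx|\ge|x|\ \Longrightarrow\ |T^nx|^2\ge(1-\lambda^{-1})\lambda^{n-1}|x|^2\qquad(n\ge1),\tag{2}$$
*the same holds for $T^{-1}$, and*
$$|x|^2\le\lambda^{-k}|T^{-k}x|^2+\lambda^{-l}|T^lx|^2\qquad(k,l\ge0).\tag{3}$$

*Proof.* Put $|x|^2=\sum_{|j|<m}(m-|j|)\|T^jx\|^2$. Then
$$|Tx|^2+|T^{-1}x|^2-2|x|^2=\|T^mx\|^2+\|T^{-m}x\|^2-2\|x\|^2\ge2\|x\|^2,$$
which gives (1).

With $q(n)=|T^nx|^2$, inequality (1) reads
$$q(n+1)-\lambda^{-1}q(n)\ge\lambda\bigl(q(n)-\lambda^{-1}q(n-1)\bigr).$$
Iterating gives (2).

The sequence $d(n)=q(n)-q(-k)\lambda^{-n-k}-q(l)\lambda^{n-l}$ is nonpositive at $-k$ and at $l$. It satisfies $d(n+1)+d(n-1)\ge(\lambda+\lambda^{-1})d(n)$, so it has no positive maximum in between. This gives (3). ∎

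If the forward orbit of $x$ is bounded, apply (3) to $T^nx$ with $k=n$ and let $l\to\infty$. This gives $|T^nx|^2\le\lambda^{-n}|x|^2$. Hence $W^s$ is closed, consists of all vectors with bounded forward orbit, and carries an invertible strict contraction $T|_{W^s}$. The same holds for $W^u$ and $T^{-1}$.

For $x\in W^s$ and $y\in W^u$ we have
$$|T(x+y)|\ge\lambda^{1/2}|y|-\lambda^{-1/2}(|y|+|x+y|),$$
so $|y|\le \text{const}\cdot|x+y|$. Thus $W^s\oplus W^u$ is a closed direct sum on which $T$ is hyperbolic. It equals $H$ exactly when $T$ is hyperbolic.

**Lemma 2.** *Let $W$ be a closed subspace such that $TW=W$ and $A=T|_W$ is hyperbolic. Then the induced operator $T_0$ on $H/W$ is uniformly expansive, and $T\sim A\oplus T_0$. If $W^s(T)\subset W$, then $W^s(T_0)=0$, and likewise for $W^u$.*

*Proof.* Identify $H/W$ with $H_0=W^\perp$ and write $T(w,x)=(Aw+Cx,T_0x)$.

Suppose that $\zeta\in\mathbb T$ and $(T_0-\zeta)x_k\to0$ for unit vectors $x_k$. Then $T-\zeta$ tends to $0$ on the vectors $(-(A-\zeta)^{-1}Cx_k,\,x_k)$, which is impossible. So $T_0$ is uniformly expansive. Give $H_0$ the norm of Lemma 1 for $T_0$.

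We construct a continuous $h:H_0\to W$ with $h(0)=0$ and
$$h(T_0x)=Ah(x)+Cx.\tag{4}$$
The forcing $Cx$ grows along orbits, so we split it into three parts. Let $\chi:H_0\to[0,1]$ be continuous, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $d_\pm(x)=\max(|T_0^{\pm1}x|-|x|,0)$. By (1), $d_++d_->0$ away from $0$. Hence $C=c_0+c_++c_-$ with continuous maps
$$c_0(x)=\chi(x)Cx,\qquad c_\pm(x)=(1-\chi(x))\frac{d_\pm(x)}{d_+(x)+d_-(x)}\,Cx.$$
Let $P^s,P^u$ be the stable and unstable spectral projections of $A$, and define
$$h(x)=\sum_{n\ge1}A^{n-1}(P^sc_0+c_+)(T_0^{-n}x)-\sum_{n\ge0}A^{-n-1}(P^uc_0+c_-)(T_0^nx).$$

The terms containing $c_0$ converge uniformly, because $c_0$ is bounded. This is the usual convolution estimate, as in [4, 14].

If $c_+(T_0^{-n}x)\ne0$, then (2), applied to $T_0^{-n}x$, gives $|x|^2\ge(1-\lambda^{-1})\lambda^{n-1}$. So only finitely many terms containing $c_+$ occur on any bounded set. The same is true for $c_-$.

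Thus $h$ is continuous, $h(0)=0$, and shifting the summation index gives (4). The homeomorphism $(w,x)\mapsto(w+h(x),x)$ conjugates $A\oplus T_0$ to $T$. Finally, $x\in W^s(T_0)$ implies $(h(x),x)\in W^s(T)$, and likewise for $W^u$. This proves the last assertion. ∎

Call a uniformly expansive operator on a nonzero space *transient* if $W^s=W^u=0$. Such an operator has no eigenvalues, so its space is infinite-dimensional. By Lemma 2, every non-hyperbolic uniformly expansive $T$ satisfies
$$T\sim T|_{W^s}\oplus T|_{W^u}\oplus T_0,\qquad T_0\text{ transient}.\tag{5}$$

## 3. All transient operators are conjugate

A *Hilbert manifold* is a separable metrizable space locally homeomorphic to $\ell^2$. A map $f:M\to N$ is a *near-homeomorphism* if, for every open cover $\mathcal U$ of $N$, it is $\mathcal U$-close to a homeomorphism onto $N$. We use two classical theorems.

**(T1)** Let $f:M\to N$ be a continuous map of Hilbert manifolds. Suppose that $N$ has a base of contractible open sets whose preimages are nonempty and weakly contractible. Then $f$ is a near-homeomorphism. Indeed, such a map is a fine homotopy equivalence [16, Chapter 7], and fine homotopy equivalences of Hilbert manifolds are near-homeomorphisms [9, §3].

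**(T2)** If $Z$ is a countable union of closed $Z$-sets in a Hilbert manifold $M$, then the inclusion $M\setminus Z\to M$ is a near-homeomorphism [1]. The only $Z$-sets we need are closed subsets of closed smooth submanifolds of infinite codimension.

The unit sphere $\mathbb S$ of $\ell^2$ is a contractible Hilbert manifold. Put
$$Q=\{0\}\cup\{(y,z)\in\ell^2\oplus\ell^2:\ y\ne0,\ z\ne0\}.$$

**Proposition 3.** *Every transient $T\in GL(H)$ is conjugate to $\Sigma|_Q$.*

We work in the norm of Lemma 1, and begin with a lemma.

**Lemma 4.** *If $T$ is transient, every closed subspace $Y$ of finite codimension contains vectors $v,v'$ with $|Tv|<|v|$ and $|Tv'|>|v'|$.*

*Proof.* Suppose that the Hermitian form $D(x)=|Tx|^2-|x|^2$ is nonnegative on $Y$. Then $D$ is the sum of a nonnegative form and a form of finite rank. So it is weakly sequentially lower semicontinuous. By (1), there is $c>0$ with $D(Tx)-D(x)\ge c|x|^2$ for all $x$.

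Nonzero backward orbits are unbounded, so some $y$ has $D(y)<0$. For $n\ge1$, the unit vectors $x_n=T^{-n}y/|T^{-n}y|$ satisfy $D(T^jx_n)<0$ for $j\le n$, and hence $D(x_n)\le-c$.

A weak subsequential limit $x$ therefore satisfies $D(x)\le-c$ and $D(T^jx)\le0$ for all $j\ge0$. It is a nonzero vector with bounded forward orbit, a contradiction.

This gives $v$. To get $v'$, apply the result to $T^{-1}$ and $TY$. ∎

*Proof of Proposition 3.*

**Step 1: entry and exit times.** Let $q_x:\mathbb R\to[0,\infty)$ be the piecewise affine interpolation of $n\mapsto|T^nx|^2$. For $x\ne0$, this function is positive and convex, has a strict corner at every integer, and tends to $\infty$ at both ends. Put
$$g(x)=\min_{t\in\mathbb R}\ \max\{q_x(t),q_x(t+1)\}^{1/2}.$$
The function $g$ is $T$-invariant, positively homogeneous, and positive away from $0$. Near any $x\ne0$, convexity confines the minimizers to a fixed compact interval. Also $g(x)\le|x|+|Tx|$. So $g$ is continuous.

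The map $x\mapsto x/(1+g(x))$ therefore conjugates $T$ to its restriction to $\Omega\cup\{0\}$, where $\Omega=\{0<g<1\}$.

A nonzero $x$ lies in $\Omega$ exactly when the interval $\{t:q_x(t)<1\}$ has length greater than $1$. By convexity, its endpoints $a(x)<b(x)$ depend continuously on $x\in\Omega$. This defines
$$\tau=(a,b):\Omega\to\Delta=\{(a,b)\in\mathbb R^2:b-a>1\},\qquad\tau(Tx)=\tau(x)-(1,1).$$

For $(a,b)\in\Delta$ and $x\in H$ we have
$$x\in\Omega\text{ and }\tau(x)=(a,b)\iff q_x(a)=q_x(b)=1.\tag{6}$$
For the implication from right to left, note that the interval $(a,b)$ contains an integer. So $q_x$ is not constant there, and convexity gives $q_x<1$ on it.

By (3) and the continuity of the powers of $T$, sequences in $\Omega$ satisfy
$$x_k\to0\iff a(x_k)\to-\infty\text{ and }b(x_k)\to+\infty.\tag{7}$$

**Step 2: for each open disc $V\subset\Delta$, the set $\tau^{-1}(V)$ is nonempty and weakly contractible.** Choose an integer $N$ with $V\subset(-N,N)^2$. Let $E\subset H$ be a finite-dimensional subspace. There are $v_1,v_2$ such that

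* $T^nE$, $T^nv_1$ and $T^nv_2$ are mutually orthogonal for each $|n|\le N$;
* $q_1=q_{v_1}$ is strictly decreasing and $q_2=q_{v_2}$ is strictly increasing on $[-N,N]$.

Indeed, the orthogonality conditions on $v_1$ define a closed subspace $Y$ of finite codimension. Lemma 4, applied to $T^{N-1}Y$, gives $v_1\in Y$ with $q_1(N)<q_1(N-1)$. Convexity gives the monotonicity. The vector $v_2$ is then chosen in the same way at the other end.

For $(a,b)\in V$, put
$$\delta=q_1(a)q_2(b)-q_1(b)q_2(a),\qquad\alpha=\frac{q_2(b)-q_2(a)}{\delta},\qquad\beta=\frac{q_1(a)-q_1(b)}{\delta}.$$
These numbers are positive, and $\alpha q_1+\beta q_2$ equals $1$ at $a$ and at $b$. By orthogonality and (6),
$$e(a,b)=\sqrt\alpha\,v_1+\sqrt\beta\,v_2$$
is a continuous section of $\tau$ over $V$. In particular, $\tau^{-1}(V)\ne\emptyset$.

Any map of a finite-dimensional sphere into the open set $\tau^{-1}(V)$ is homotopic, within that set, to a map into some finite-dimensional subspace $E$. Construct $e$ for this $E$. For $x\in E\cap\tau^{-1}(V)$, orthogonality and (6) show that $\tau$ is constant along the path
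$$\cos\theta\;x+\sin\theta\;e(\tau(x)),\qquad0\le\theta\le\pi/2.$$
So the map is homotopic to one that factors through $V$. It is therefore null-homotopic.

**Step 3: straightening $\tau$.** Let $M=\Omega/T$, and give $\bar\Delta=\Delta/\mathbb Z(1,1)$ the quotient of the Euclidean metric. Let $\bar\tau:M\to\bar\Delta$ be induced by $\tau$.

For a small disc $V$, the set $\tau^{-1}(V)$ is disjoint from its images under the nonzero powers of $T$. Hence $\Omega\to M$ is a covering, and the $\bar\tau$-preimages of small discs are homeomorphic to open subsets of $H$. The preimages of a locally finite cover by small closed discs show that $M$ is metrizable. Thus $M$ is a Hilbert manifold.

By (T1) and Step 2, both maps
$$M\ \xleftarrow{\ \mathrm{pr}\ }\ M\times\mathbb S\times\mathbb S\ \xrightarrow{\ \bar\tau\times\mathrm{id}\ }\ \bar\Delta\times\mathbb S\times\mathbb S$$
are near-homeomorphisms. Approximate each by a homeomorphism, with error less than $1/4$ as measured in $\bar\Delta$. We get a homeomorphism $M\to\bar\Delta\times\mathbb S\times\mathbb S$ whose first component is within $1/2$ of $\bar\tau$.

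This homeomorphism has a unique lift
$$\Phi:\Omega\to\Delta\times\mathbb S\times\mathbb S$$
whose first component is within $1/2$ of $\tau$. The lift is a local homeomorphism, and it is equivariant by uniqueness. It is bijective because both actions are free and it induces a bijection of orbit spaces.

Finally, the map
$$(a,b,\xi,\eta)\mapsto(1-2^{1+a-b})^{-1/2}\,(2^a\xi,\ 2^{-b}\eta)$$
is a homeomorphism of $\Delta\times\mathbb S\times\mathbb S$ onto $Q\setminus\{0\}$. It carries translation by $-(1,1)$ to $\Sigma$. Its value tends to $0$ exactly when $a\to-\infty$ and $b\to+\infty$. By (7), its composition with $\Phi$ extends to a conjugacy $\Omega\cup\{0\}\to Q$. ∎

## 4. Absorption, and proofs of Theorems A and B

**Proposition 5.** $\Sigma\times\Sigma|_Q\sim\Sigma$.

*Proof.* Let $L=L^2(0,2)=L_1\oplus L_2$, where $L_1=L^2(0,1)$ and $L_2=L^2(1,2)$. Write $y=y_1+y_2$ accordingly. We also use $\Sigma$ for the map $(y,z)\mapsto(y/2,2z)$ on $L\times L$. The function $m(y,z)=\|y\|\|z\|$ is $\Sigma$-invariant. Put
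$$G=\{(y,z):y\ne0,\ z\ne0\},\qquad\Lambda=(L_1\times0)\cup(0\times L_1),$$
$$Z=\{(y,z)\in G:\text{exactly one of }y_2,z_2\text{ is }0\}.$$
Then $\Sigma\times\Sigma|_Q$ is conjugate to the restriction of $\Sigma$ to
$$\{(y,z):\ y_2=0\Leftrightarrow z_2=0\}=(G\setminus Z)\cup\Lambda.$$

*Filling in $Z$.* On $G$ use the coordinates
$$(\log\|y\|,\ \log\|z\|,\ y/\|y\|,\ z/\|z\|),$$
and let $d$ be the sum of the four coordinate distances. Then $\Sigma$ acts isometrically, as translation by $(-\log2,\log2)$ in the first two coordinates. So $G/\Sigma$ is a Hilbert manifold.

The image of $Z$ is an $F_\sigma$ subset of the union of $\{y_2=0\}$ and $\{z_2=0\}$. These are closed submanifolds of infinite codimension. Apply (T2) and lift as in Step 3 above. We obtain an equivariant homeomorphism $k:G\setminus Z\to G$ with
$$d(k(p),p)<\min\{1/2,\ m(p)\}.$$
The map $k$ changes $\|y\|$ and $\|z\|$ by bounded factors. Hence
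$$\|k(p)-p\|\le C\,m(p)\|p\|\le C'\,m(k(p))\|k(p)\|.$$
Since $m$ vanishes on $\Lambda$, both $k$ and $k^{-1}$ extend continuously by the identity on $\Lambda$. It remains to show that $\Sigma|_{G\cup\Lambda}\sim\Sigma$.

*A path of isometries.* We use a device of Dixmier and Douady [5]. For $m>0$, let $p_m:[0,2]\to[0,1]$ be the increasing homeomorphism that is the identity on $[0,1/(1+m)]$ and affine on the rest. Then
$$V_mw=(p_m')^{1/2}\,w\circ p_m$$
defines a unitary operator from $L_1$ onto $L$. Let $V_0:L_1\to L$ be the inclusion. The family $(V_m)_{m\ge0}$ is strongly continuous. At $m=0$ this follows from
$$\|V_mw-V_0w\|\le2\|w\,\mathbf 1_{(1/(1+m),\,1)}\|.$$

Define
$$\Psi:L_1\times L_1\to G\cup\Lambda,\qquad\Psi(y,z)=(V_{m(y,z)}y,\ V_{m(y,z)}z).$$
This map is continuous and commutes with $\Sigma$. It preserves $\|y\|$, $\|z\|$ and hence $m$, and so it is bijective.

Suppose that $\Psi(y_j,z_j)\to\Psi(y,z)$. Then $m_j=m(y_j,z_j)$ tends to $m=m(y,z)$, and
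$$\|y_j-y\|\le\|V_{m_j}y_j-V_my\|+\|V_my-V_{m_j}y\|\to0.$$
Likewise $z_j\to z$. So $\Psi$ is a homeomorphism. ∎

**Proof of Theorem B.** The general linear group of a complex Hilbert space is path connected. Rescaling paths shows that its elements of spectral radius less than $1$ form a path connected set. These elements are hyperbolic, hence GL-stable, and so they are all conjugate to $\frac12I$.

Let $\Sigma_{s,u}=\frac12I\oplus2I$ act on a sum of Hilbert spaces of dimensions $s$ and $u$. By (5) and Proposition 3, a uniformly expansive $T$ satisfies
$$T\sim\Sigma_{s,u}\ \text{ if $T$ is hyperbolic},\qquad T\sim\Sigma_{s,u}\times\Sigma|_Q\ \text{ otherwise}.$$
When $s=u=\infty$, the two models are conjugate by Proposition 5. This proves sufficiency.

Conversely, a conjugacy preserves the unique fixed point $0$. It therefore preserves $W^s$, $W^u$ and their dimensions.

Suppose that $u<\infty$. The set $H\setminus W^s$ is homotopy equivalent to the unit sphere of $H/W^s$. If $T$ is hyperbolic, this quotient is finite-dimensional, so the sphere is empty or not contractible. Otherwise the quotient is infinite-dimensional by (5), and the sphere is contractible. So a conjugacy preserves hyperbolicity when $u<\infty$. The case $s<\infty$ is symmetric. ∎

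**Proof of Theorem A.** We have $\|B^{\pm1}\|=2$ and
$$\|Bx\|^2+\|B^{-1}x\|^2\ge\tfrac{17}4\|x\|^2.$$
So $B$ has no approximate eigenvalue on $\mathbb T$, and $T$ is uniformly expansive.

For $\zeta\in\mathbb T$, the nonzero bounded functional $x\mapsto\sum\zeta^{-n}x_n$ annihilates the range of $B-\zeta$. Thus $\mathbb T\subset\sigma(T)$. (Non-hyperbolic uniformly expansive operators go back to Eisenberg and Hedlund [8].)

The points $\frac14$ and $4$ are isolated in $\sigma(T)$, and their Riesz projections have infinite rank. Every $S$ near $T$ is uniformly expansive and has Riesz projections of infinite rank for small discs around these two points. Hence $s(S)=u(S)=\infty$, and Theorem B gives $S\sim\Sigma$. ∎

## 5. Proof of Theorem C

Let $R$ be an operator on an infinite-dimensional separable Hilbert space. Write $\rho_{sF}(R)$ for its semi-Fredholm domain. Write $\sigma_0(R)$ for the set of isolated spectral points whose Riesz projection has finite rank. By the punctured neighbourhood theorem, $\sigma_0(R)$ accumulates only on $\partial\rho_{sF}(R)$. We use two approximation theorems.

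**(H1)** (Apostol; see [11, Theorem 3.48].) For each $\varepsilon>0$ there is a compact $K$ with
$$\|K\|<\varepsilon+\sup\{\operatorname{dist}(\zeta,\partial\rho_{sF}(R)):\zeta\in\sigma_0(R)\}$$
such that $R+K-\zeta$ is injective or surjective for each $\zeta\in\rho_{sF}(R)$. Here $\sup\emptyset=0$. In particular, $\sigma_0(R+K)=\emptyset$.

**(H2)** (Herrero [12].) The operator $R$ is a norm limit of operators having a dense forward orbit if and only if $\sigma_W(R)\cup\mathbb T$ is connected, $\sigma_0(R)=\emptyset$, and $\operatorname{ind}(R-\zeta)\ge0$ on $\rho_{sF}(R)$.

**Lemma 6.** *Let $T\in GL(H)$ be uniformly expansive and not hyperbolic.*

*(a) $T$ is a limit of operators $S$ with $s(S)=\infty$.*

*(b) If $(*_{\mathbb D})$ holds, then $s(S)=\infty$ for all $S$ near $T$.*

*(c) If $(*_{\mathbb D})$ fails, then $T$ is a limit of operators $S$ with $s(S)<\infty$.*

*Proof.* On $\mathbb T$, the operator $T-\zeta$ is bounded below and not always invertible. So its index there is a negative constant, possibly $-\infty$. In particular, $\mathbb T\subset\sigma_W(T)$.

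(a) The index at $0$ is $0$, so $T-\zeta$ fails to be semi-Fredholm for some $\zeta\in\mathbb D$. The spectral projection $E$ of $|T-\zeta|$ for $[0,\varepsilon]$ then has infinite rank. The operator $S=T-(T-\zeta)E$ is within $\varepsilon$ of $T$ and equals $\zeta$ on the range of $E$.

(b) A positive index at a point of $\mathbb D$ persists under perturbation. It gives an open set of eigenvalues in $\mathbb D$, and so $s(S)=\infty$.

Now suppose that $J\subset\mathbb D$ is a nonempty open and closed subset of $\sigma_W(T)$. Choose a contour $\Gamma\subset\mathbb D\setminus\sigma_W(T)$ that surrounds $J$. The boundary of $J$ lies in the essential spectrum. So the Riesz idempotent of $T$ for $\Gamma$ in the Calkin algebra is nonzero. For $S$ near $T$, the operator $S-\zeta$ is Fredholm of index $0$ on $\Gamma$, and the corresponding idempotent is still nonzero.

If $s(S)<\infty$, then $S$ has finitely many eigenvalues in $\mathbb D$. After moving $\Gamma$ slightly, $S-\zeta$ is invertible on $\Gamma$. The resulting Riesz projection has range in $W^s(S)$, so it has finite rank. Its image in the Calkin algebra is then zero, a contradiction.

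(c) Let $T_1$ be the operator induced on $H/W^u(T)$. By Lemma 2, it is uniformly expansive and $u(T_1)=0$.

For $|\zeta|\le1$, the restriction of $T-\zeta$ to $W^u(T)$ is invertible. So $T$ and $T_1$ have the same semi-Fredholm points and indices in $\overline{\mathbb D}$. Thus $T_1$ is not hyperbolic and fails $(*_{\mathbb D})$. By (b), applied to $T_1^{-1}$, it also fails $(*_G)$ for $G=\mathbb C\setminus\overline{\mathbb D}$.

It follows that all semi-Fredholm indices of $T_1$ are nonpositive. It also follows that $\sigma_W(T_1)$ is connected. Otherwise a nonempty open and closed subset would miss $\mathbb T$, and its part inside or outside the circle would give one of the two conditions.

Fix a small $\varepsilon>0$. Let $E$ be the finite-dimensional Riesz subspace for the points of $\sigma_0(T_1)$ at distance at least $\varepsilon$ from $\partial\rho_{sF}(T_1)$. Let $W\subset H$ be the preimage of $E$, and let $T_2$ be induced by $T$ on $H/W\cong W^\perp$. The operator $T_2$ has the same semi-Fredholm domain, indices and Weyl spectrum as $T_1$. All points of $\sigma_0(T_2)$ are within $\varepsilon$ of $\partial\rho_{sF}(T_2)$.

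Apply (H1) to $T_2$, and then (H2) to $(T_2+K)^*$. We obtain $S_2$ with $\|S_2-T_2\|<3\varepsilon$ such that some vector $y$ has a dense forward orbit under $S_2^*$. For $x\neq0$, the sequence $\langle S_2^nx,y\rangle=\langle x,S_2^{*n}y\rangle$ is unbounded. Hence $W^s(S_2)=0$.

In the triangular matrix of $T$ on $W\oplus W^\perp$, replace $T_2$ by $S_2$, and call the result $S$. Then $\|S-T\|<3\varepsilon$, $W^s(S)\subset W$, and $W^s(S)\cap W^u(T)=0$. Therefore $s(S)\le\dim E<\infty$. ∎

**Proof of Theorem C.** Hyperbolic operators are GL-stable, and expansive GL-stable operators are uniformly expansive [3]. So we may assume that $T$ is uniformly expansive and not hyperbolic. The exterior condition for $T$ is $(*_{\mathbb D})$ for $T^{-1}$.

If both conditions hold, Lemma 6(b) gives $s(S)=u(S)=\infty$ for all $S$ near $T$. All these operators are conjugate by Theorem B.

Conversely, if $T$ is GL-stable, then $s$ is constant near $T$. By Lemma 6(a) its value is $\infty$, and Lemma 6(c) gives $(*_{\mathbb D})$. The same argument applies to $T^{-1}$. ∎

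## 6. Proof of Theorem D

We use two results of Dragičević and Pituk ([6, Theorem 2.2] and [7, §§1, 3]). First, $T$ has shadowing if and only if $T-\zeta$ is onto for all $\zeta\in\mathbb T$. Second, in that case there are continuous, possibly nonlinear maps $C_k:X\to X$, $k\in\mathbb Z$, and constants $M>0$ and $0<\theta<1$ such that
$$C_{k+1}-TC_k=\delta_{k,0}I,\qquad\|C_k(x)\|\le M\theta^{|k|}\|x\|.\tag{8}$$
Write $F=T+\varphi$. Lipschitz stability is condition 2 with $P=0$, so it suffices to prove the equivalences.

**2 ⇒ 3.** The product $\operatorname{Fix}(F^n)\times\operatorname{Fix}(U^n)$ is homeomorphic to the vector space $\operatorname{Fix}(T^n)\times\operatorname{Fix}(U^n)$. So its first factor is nonempty and connected.

**3 ⇒ 1.** Constant perturbations have fixed points, so $T-1$ is onto. The set of $\zeta\in\mathbb T$ for which $T-\zeta$ is onto is therefore open and nonempty.

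Suppose that this set has a boundary point $\zeta_0$ in $\mathbb T$. Then $T-\zeta_0$ is not onto, so its adjoint is not bounded below. The operator $T-\zeta_0$ is not bounded below either, since otherwise all nearby operators would have negative index.

Given $\delta>0$, we can therefore choose a root of unity $\zeta$, of order $n\ge2$, and unit vectors $v\in X$ and $\psi\in X^*$ with
$$\|(T-\zeta)v\|<\delta,\qquad\|\psi\circ(T-\zeta)\|<\delta.$$
Choose $f\in X^*$ with $f(v)=\|f\|=1$, and $y\in X$ with $\psi(y)=1$ and $\|y\|\le2$. Writing $y\otimes\psi$ for $x\mapsto\psi(x)y$, put
$$S=\zeta I+(I-y\otimes\psi)(T-\zeta)(I-v\otimes f).$$
Then $Sv=\zeta v$, $\psi\circ S=\zeta\psi$, and $\|S-T\|\le5\delta$.

Let $r$ be the radial retraction onto the ball of radius $2$, which is $2$-Lipschitz. Choose $0<\rho<1$ with $\rho<|\zeta^j-1|$ for $0<j<n$, and set
$$\kappa(x)=\max\{0,\ \min(\|x-v\|,\ \rho-\|x-v\|)\},\qquad\varphi(x)=(S-T)r(x)+\delta\kappa(x)y.$$
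The map $\varphi$ is $12\delta$-small, and both $0$ and $v$ lie in $\operatorname{Fix}(F^n)$.

For $x$ near $v$ and $0<j<n$, the point $F^j(x)$ is near $\zeta^jv$, where $F=S$. Hence $F^n(x)=S^nx+\delta\kappa(x)S^{n-1}y$, and
$$\psi(F^n(x)-x)=\delta\zeta^{n-1}\kappa(x).$$
This is nonzero for $x\ne v$ near $v$. So $v$ is isolated in $\operatorname{Fix}(F^n)$, and that set is disconnected. For small $\delta$ this contradicts condition 3. Thus $T-\zeta$ is onto for all $\zeta\in\mathbb T$, and $T$ has shadowing.

**1 ⇒ 2.** Fix $\gamma>0$ with $\theta e^\gamma<1$. Consider the fading-memory space
$$\mathcal B=\Big\{b\in X^{\mathbb Z}:\ \|b\|=\sum_ne^{-\gamma|n|}\|b_n\|<\infty\Big\}.$$
Put $(\mathcal Lz)_n=z_{n+1}-Tz_n$ and $(\mathcal Gb)_n=\sum_jC_{n-j}(b_j)$. By (8), the map $\mathcal G:\mathcal B\to\mathcal B$ commutes with the shift and satisfies
$$\mathcal L\mathcal G=I,\qquad\|\mathcal Gb\|\le K\|b\|,\qquad K=M\sum_k(\theta e^\gamma)^{|k|}.$$
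It is continuous, because the terms of its series are continuous and their tails are uniformly small on compact subsets of $\mathcal B$.

Let $\mathcal E=\{z\in X^{\mathbb Z}:\mathcal Lz\in\mathcal B\}$, with norm $\|z_0\|+\|\mathcal Lz\|$. This is a Banach space with continuous coordinate maps, and it contains $\mathcal B$ continuously. The shift is an automorphism of both spaces. Put
$$P=\Big\{(b^k)_{k\ge0}\in\mathcal B^{\mathbb N}:\ \sum_k2^k\|b^k\|<\infty\Big\},$$
and let $U$ apply the shift of $\mathcal B$ to each $b^k$. None of these objects depends on $\varphi$.

Let $\varphi$ be $\varepsilon$-small, with $\varepsilon K\le1/4$ and $\varepsilon\|T^{-1}\|<1$. Then $F$ is a homeomorphism. The defect map
$$\mathcal D:\mathcal E\to\mathcal B,\qquad(\mathcal Dz)_n=z_{n+1}-F(z_n),$$
is continuous by dominated convergence. Its zero set $\mathcal O$ consists of all orbits of $F$. Again by dominated convergence, $z\mapsto z_0$ is a homeomorphism $\mathcal O\to X$. It conjugates the shift to $F$.

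For $z\in\mathcal E$ and $b\in\mathcal B$ we have
$$\|\mathcal D(z+b)-\mathcal Dz-\mathcal Lb\|\le\varepsilon\|b\|.\tag{9}$$
So the corrected sequence $\mathcal N(z)=z-\mathcal G\mathcal Dz$ satisfies $\|\mathcal D\mathcal N(z)\|\le\frac14\|\mathcal Dz\|$.

We now parametrize the sequences that converge rapidly to a point of $\mathcal O$ in two ways. This adapts a trick of Toruńczyk [17]. Given $(z,t)\in\mathcal O\times P$, put $z^k=z+t^k$ and define
$$\Theta(z,t)=(z^0,b),\qquad b^k=z^{k+1}-\mathcal N(z^k)=t^{k+1}-t^k+\mathcal G\mathcal D(z+t^k).$$
By (9),
$$\|b^k\|\le\|t^{k+1}\|+C\|t^k\|,\tag{10}$$
so $\Theta$ maps $\mathcal O\times P$ into $\mathcal E\times P$.

Conversely, given $(z^0,b)\in\mathcal E\times P$, define $z^{k+1}=\mathcal N(z^k)+b^k$ and $d_k=\|\mathcal Dz^k\|$. Then
$$d_{k+1}\le\tfrac14d_k+C\|b^k\|,\qquad\|z^{k+1}-z^k\|_{\mathcal B}\le Kd_k+\|b^k\|.$$
Summing these inequalities shows that $z^k$ converges to some $z\in\mathcal O$, and that $t^k=z^k-z$ satisfies
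$$2^k\|t^k\|\le C'\Big(2^{-k}d_0+\sum_{j\ge0}2^{-|k-j|}\,2^j\|b^j\|\Big).\tag{11}$$
Thus $t\in P$, and this construction is inverse to $\Theta$.

Each step of either construction is continuous. The estimates above make the tails of all the series uniformly small on compact sets of data. Hence $\Theta$ is a homeomorphism, and it commutes with the shifts.

Therefore $F\times U$ is conjugate to the product of the shift on $\mathcal E$ with $U$. That system does not depend on $\varphi$. Comparing with the case $\varphi=0$ gives $F\times U\sim T\times U$. ∎
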